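# Genealogy-valued superprocesses: a necessary and sufficient condition for well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Depperschmidt and Greven characterised the evolving genealogy of Feller's diffusion by a well-posed martingale problem on ultrametric measure spaces. We treat an arbitrary conservative Feller motion and a general, spatially dependent branching mechanism, with no moment assumption. Uniqueness always holds, and we give a necessary and sufficient condition for existence. In particular, the martingale problem of the genealogy-valued Dawson–Watanabe process is well posed in every dimension. This was left open even in dimension one. We also prove a functional invariance principle without moment conditions.

## 1. Introduction

### Previous results

The main theorem of Depperschmidt and Greven [DG, Theorem 1] concerns the branching mechanism $\psi(\lambda)=b\lambda^2/2$. It says that the martingale problem for the genealogy of the living population is well posed. The solution is strong Markov, has continuous paths, and depends continuously on the initial state. Existence builds on Glöde's thesis [Gl], which also treats mass-dependent diffusive branching. Uniqueness uses a moment duality with Kingman's coalescent.

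The same paper treats super random walks on countable groups. It states that uniqueness for the genealogy-valued Dawson–Watanabe process on $\mathbb R$ is open (§8.1.2), and that $d\ge2$ requires new techniques (§3.3.1). Greven, Rippl and Glöde [GRG, §1] record the gap for $d\ge 2$ and a similar one for non-diffusive branching.

Other genealogy-valued martingale problems have been studied for:

- $\Xi$-Fleming–Viot processes, including those with dust [Gu];
- two-type branching with competition [BGKTW];
- Cannings processes on the continuum hierarchical group [GH].

For branching with jumps, genealogies have been described by Lévy trees [DL]. Foutel-Rodier, Schertzer and Tourniaire [FST] construct the ultrametric measure space at a fixed time, assuming a finite mean and Grey's condition. Duquesne and Winkel [DW] show that their invariance principle for whole (sub)critical forests holds in the Gromov–Prokhorov sense exactly when the limit has unbounded variation.

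### What is new

- Uniqueness for a general motion and branching mechanism, including infinite mean and explosion, and an exact existence criterion for each initial state (Theorem 1). Without space, the threshold is unbounded variation, as in [DW].
- Well-posedness for the Dawson–Watanabe genealogy in every dimension, also with genealogy-dependent competition (Corollaries 2 and 3).
- A strongly continuous Feller semigroup on a locally compact enlargement of the state space, with a duality that needs no moments (Theorem 4).
- Convergence of particle genealogies as processes, under the same exact criterion (Theorem 5).

The proofs draw on several known ideas. The duality combines the log-Laplace equation with function-valued duality in the style of Dawson and Hochberg. The test functions describe Poisson samples, a device used in [DL] and by Kurtz and Rodrigues. Enlarging the state space to distance-matrix distributions follows Gufler [Gu].

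Populations have finite mass, except in Corollary 2(c). We do not address the analogous open problem for interacting Fleming–Viot processes on $\mathbb R$.

## 2. Setting and results

### Motion and branching

Let $E$ be locally compact, separable and metrizable. Let $\bar E$ be its one-point compactification, or $E$ itself if $E$ is compact. Let $\xi$ be a conservative Feller process on $E$, with laws $\mathsf P_x$. We make the added point a trap, and write $P_t$ and $A$ for the semigroup and generator on $C(\bar E)$.

For $x\in\bar E$ and $\lambda>0$ let
$$\psi(x,\lambda)=a(x)\lambda+c(x)\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda z}-1+\lambda z1_{z\le1}\big)\,\pi(x,dz),$$
where $a$ and $c\ge0$ are Borel and $\pi$ is a kernel. Our standing assumption is
$$\sup_x\Big(|a(x)|+c(x)+\int(1\wedge z^2)\,\pi(x,dz)\Big)<\infty,\qquad \psi(\cdot,\lambda)\in C(\bar E)\ \text{ for all }\lambda>0.\tag{H}$$
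Every mechanism of this form that does not depend on $x$ and has $\int(1\wedge z^2)\,\pi(dz)<\infty$ satisfies (H).

The $\lambda$-derivatives $\psi^{(k)}$ are bounded on compact subsets of $\bar E\times(0,\infty)$. Taking difference quotients shows that they are jointly continuous. Also,
$$-C(1+\lambda)\le\psi(x,\lambda)\le C(\lambda+\lambda^2).\tag{1}$$
By convexity, $\psi(x,\lambda)/\lambda$ is nondecreasing in $\lambda$. Put
$$\kappa(x)=\lim_{\lambda\to\infty}\psi(x,\lambda)/\lambda .$$
Then $\kappa(x)=\infty$ if and only if $c(x)>0$ or $\int_0^1z\,\pi(x,dz)=\infty$. We write $\psi(f)$ for the function $x\mapsto\psi(x,f(x))$.

### States

Let $\mathbb U^E$ be the space of equivalence classes $u=[W,r,\nu]$, where $(W,r)$ is a complete separable ultrametric space and $\nu$ is a finite measure on $W\times E$.

Let $S_n$ be the compact space of pairs consisting of a $[0,\infty]$-valued ultra-pseudometric on $[n]=\{1,\dots,n\}$ and a vector of marks in $\bar E^n$. Let $\nu_n$ be the image of $\nu^{\otimes n}$ in $S_n$. The space $S_0$ is a point, with $\nu_0$ of mass one. We write $\mu=\nu_1$ for the mark measure and $m=\mu(1)$ for the total mass.

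The sequence $(\nu_n)$ determines $u$, and the marked Gromov-weak topology is that of weak convergence of every $\nu_n$ [GPW, DGP1]. Thus $\mathbb U^E$ is a topological subspace of the product of the spaces of finite measures on the $S_n$.

Let $\mathbb K$ be its closure. Since $\nu_n$ has mass $m^n$, the sets $\{m\le M\}$ are compact. So $\mathbb K$ is locally compact. Let $\mathbb K_\partial=\mathbb K\cup\{\partial\}$ be its one-point compactification; convergence to $\partial$ means $m\to\infty$. Put $\mathbb U^E_\partial=\mathbb U^E\cup\{\partial\}$. All functionals containing a factor $e^{-\mu(f)}$ with $f>0$ are set to zero at $\partial$.

### The operator

Extend $P_t$ to $C(S_n)$ as follows: distances between distinct indices increase by $2t$, and marks move as independent copies of $\xi$. This is a Feller semigroup, whose generator we call $L$. For $\varphi=(\varphi_k)\in\mathcal C_n:=\bigoplus_{k=0}^nC(S_k)$, put $\langle u,\varphi\rangle=\sum_k\nu_k(\varphi_k)$.

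For $\varphi\in C(S_n)$ and $\emptyset\ne J\subset[n]$, define $\theta_J\varphi\in C(S_{n-|J|+1})$ by placing a copy of individual $\min J$ in every position of $J$. The remaining individuals are relabelled increasingly. Let $x_J$ be the mark of the copied individual. For $f>0$ set
$$\Lambda_f\varphi=\sum_{\emptyset\ne J\subset[n]}(-1)^{|J|}\psi^{(|J|)}(x_J,f(x_J))\,\theta_J\varphi,$$
and extend this linearly to $\mathcal C_n$.

Our test functions are
$$F_{f,\varphi}(u)=e^{-\mu(f)}\langle u,\varphi\rangle .$$
Let $\mathcal D\subset C_0(\mathbb K)$ be their span over $f\in\operatorname{Dom}A$ with $\min f>0$, and $\varphi\in\operatorname{Dom}L$ of any degree. Define
$$\Omega F_{f,\varphi}(u)=e^{-\mu(f)}\Big(\mu\big(\psi(f)-Af\big)\langle u,\varphi\rangle+\langle u,L\varphi+\Lambda_f\varphi\rangle\Big).\tag{2}$$
Section 3 shows that this is well defined. It also identifies the dynamics: distances grow, marks move, and each individual adds mass at its own position according to $\psi$.

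A *solution of the martingale problem* is the law of a càdlàg process $\mathcal U$ such that $F(\mathcal U_t)-\int_0^t\Omega F(\mathcal U_s)\,ds$ is a martingale for every $F\in\mathcal D$. We write $\mu_t$, $m_t$, $\nu_{n,t}$ for the quantities associated with $\mathcal U_t$.

**Theorem 1.** Assume (H).

(a) Let $u\in\mathbb U^E$ have mark measure $\mu$. The martingale problem in $\mathbb U^E_\partial$ started at $u$ has at most one solution. It has one if and only if
$$\int_s^t\kappa(\xi_q)\,dq=\infty\quad\mathsf P_x\text{-a.s., for }\mu\text{-a.e. }x\text{ and all }0\le s<t.\tag{DF}$$

(b) The problem is well posed for all initial states if and only if $\int_0^t\kappa(\xi_q)\,dq=\infty$ holds $\mathsf P_x$-a.s. for all $x\in E$ and $t>0$. In that case the solutions are strong Markov and depend weakly continuously on $u$. The state $\partial$ is absorbing. It is never reached if $\sup_x\int_1^\infty z\,\pi(x,dz)<\infty$.

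(c) If $\pi=0$, solutions have continuous paths. They coincide with the càdlàg $\mathbb U^E$-valued solutions of the local martingale problem for the polynomials $\langle u,\varphi\rangle$, $\varphi\in\operatorname{Dom}L$, where $\Omega$ is given by (2) with $f=0$. From a deterministic initial state, these local martingales are martingales.

**Corollary 2.**

(a) If $E$ is a point, the problem is well posed if and only if $c>0$ or $\int_0^1z\,\pi(dz)=\infty$. Otherwise it has no solution from any nonzero state.

(b) Let $E=\mathbb R^d$, $d\ge0$, and $b>0$. The martingale problem for
$$\Omega\big[\nu_n(\varphi)\big]=\nu_n\Big(2\sum_{i<j}\partial_{r_{ij}}\varphi+\tfrac12\sum_i\Delta_{x_i}\varphi\Big)+b\sum_{i<j}\nu_{n-1}(\theta_{\{i,j\}}\varphi),\qquad\varphi\in C_b^{1,2},\tag{3}$$
is well posed. Its solution has continuous paths, is strong Markov, and depends continuously on the initial state.

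(c) Let $h(x)=(1+|x|^2)^{-p}$ with $p>0$. Part (b) also holds on genealogies for which $h\nu$ is finite, topologised through $h\nu$, with test functions $h^{\otimes n}\varphi$. For $p>d/2$ this allows Lebesgue initial mass.

Here $C_b^{1,2}$ means bounded, with one bounded continuous derivative in the distances and two in the marks.

The case $d=0$ of (b) is the martingale problem of [DG, Theorem 1]. For $d\ge1$, (3) is the continuum analogue of their super random walk operator. Part (a) covers stable branching $\lambda^{1+\gamma}$, $0<\gamma\le1$. It also covers Neveu's mechanism $\lambda\log\lambda$, which has infinite mean and violates Grey's condition.

**Example.** Take Brownian motion and $\psi=c(x)\lambda^2$. Then (DF) says that the path visits the open set $O=\{c>0\}$ in every time interval. For $d=1$ and $u\ne0$, this holds exactly when $O$ is dense.

For $d\ge2$, density is not enough. Points are polar, so we can put balls around a countable dense set whose hitting probabilities during $[1,2]$, under $\mathsf P_0$, sum to less than one. If $O$ is their union, there is no solution with $\mu=\delta_0$.

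**Corollary 3.** Let $\psi=a(x)\lambda+c\lambda^2$ with constant $c>0$. Let $\alpha\in\operatorname{Dom}L\cap C(S_2)$ be symmetric and nonnegative. The local martingale problem on polynomials for
$$\Omega^\alpha[\nu_n(\varphi)]=\Omega[\nu_n(\varphi)]-\nu_{n+1}\Big(\varphi\sum_{i\le n}\alpha(r_{i,n+1},x_i,x_{n+1})\Big)$$
has exactly one solution from each $u\in\mathbb U^E$. Its paths are continuous.

Constant $\alpha$ gives logistic branching. In general, competition may depend on both position and kinship.

### Duality

For $w=(f,\varphi)\in C(\bar E)\times\mathcal C_n$ with $f>0$, let $w_t=(v_t,\varphi_t)$ solve
$$v_t=P_tf-\int_0^tP_{t-s}\psi(v_s)\,ds,\qquad\varphi_t=P_t\varphi+\int_0^tP_{t-s}\Lambda_{v_s}\varphi_s\,ds.\tag{4}$$
Write $V_tf=v_t$. The second equation never increases the degree.

**Theorem 4.** Under (H), the martingale problem in $\mathbb K_\partial$ is well posed. Its solutions $\mathbb P_u$ form a Feller process, and $\mathcal D$ is a core for its generator on $C_0(\mathbb K)$. For continuous $f>0$ and bounded Borel $\varphi$,
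$$\mathbb E_uF_w(\mathcal U_t)=F_{w_t}(u).\tag{5}$$

### Invariance principle

Let $P^N$ be conservative Feller semigroups on $E$. Assume $P^N_tg\to P_tg$ in $C(\bar E)$ for each $g\in C(\bar E)$, locally uniformly in $t$. Let $\mathcal U^N$ be of one of two types.

1. The process of Theorem 4 for $(P^N,\psi_N)$, where $\psi_N$ satisfies (H).
2. The genealogy of a non-explosive branching particle system. Particles have mass $1/N$, move by $P^N$, and branch at rate $\gamma_N$. Children are born at the parent's position $x$, with offspring generating function $g_N(x,\cdot)$ continuous in $x\in\bar E$. Siblings start at distance zero, and distances between distinct particles grow at rate 2. In this case put
$$\psi_N(x,\lambda)=N\gamma_N\big(g_N(x,1-\lambda/N)-1+\lambda/N\big),\qquad0<\lambda<N.$$

Write $\mathbb D(\cdot)$ for Skorokhod space.

**Theorem 5.** Suppose $\psi_N\to\psi$ uniformly on compact subsets of $\bar E\times(0,\infty)$, and $\mathcal U^N_0\to u\in\mathbb U^E$. Then $\mathcal U^N$ converges in law to $\mathbb P_u$ in $\mathbb D(\mathbb K_\partial)$.

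Suppose also that the $\mathcal U^N$ have paths in $\mathbb D(\mathbb U^E_\partial)$, which is automatic for particle systems. Then they converge in law in that space if and only if (DF) holds.

In particular, the solution of (3) is the diffusive scaling limit of super random walk genealogies in every dimension.

## 3. Proof of Theorem 4

### Step 1. The intrinsic form of the operator

Define $\Theta_tu$ by $\langle\Theta_tu,\varphi\rangle=\langle u,P_t\varphi\rangle$. We claim that $\Theta_t\mathbb K\subset\mathbb K$.

For nonzero $u\in\mathbb U^E$, sample $N$ points independently from $\nu/m$. Add $2t$ to their mutual distances, move their marks independently for time $t$, and give each point mass $m/N$. Each polynomial of this random finite space has mean $\langle u,P_t\varphi\rangle+O(1/N)$ and variance $O(1/N)$. Hence $\Theta_tu\in\mathbb K$. The claim follows because $\Theta_t$ is continuous.

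For $u=[W,r,\nu]\in\mathbb U^E$ and $y\in W\times E$ with mark $x$, let
$$h_y(z)=F([W,r,\nu+z\delta_y]),\qquad z\ge0.$$
If $F=F_{f,\varphi}$ with $\varphi\in C(S_n)$, then
$$h_y(z)=e^{-\mu(f)}\sum_{J\subset[n]}z^{|J|}e^{-zf(x)}\int\varphi\;d\big(\delta_y^{\otimes J}\otimes\nu^{\otimes J^c}\big).$$
The functional
$$\mathcal G_xh=-a(x)h'(0)+c(x)h''(0)+\int\big(h(z)-h(0)-zh'(0)1_{z\le1}\big)\pi(x,dz)$$
sends $z^ke^{-\lambda z}$ to $(-1)^k\psi^{(k)}(x,\lambda)$. So (2) reads
$$\Omega F(u)=\frac d{dt}F(\Theta_tu)\Big|_{t=0+}+\Omega^{\rm br}F(u),\qquad\Omega^{\rm br}F(u)=\int\mathcal G_xh_y\;\nu(dy).\tag{6}$$
Both terms extend continuously from $\mathbb U^E$ to $\mathbb K$, and the first is given by the same formula there. Thus $\Omega:\mathcal D\to C_0(\mathbb K)$ is a well-defined linear operator.

### Step 2. Existence

We have $F_{f,\varphi}F_{f',\varphi'}=F_{f+f',\varphi\otimes\varphi'}$, and $P_t$ acts factorwise on tensor products. So $\mathcal D$ is an algebra. It separates points and vanishes nowhere on $\mathbb K$. By Stone–Weierstrass it is dense in $C_0(\mathbb K)$.

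We verify the positive maximum principle. Let $F\in\mathcal D$ attain its maximum over $\mathbb K$ at $u_0$. The first term in (6) is nonpositive at $u_0$, since $\Theta_tu_0\in\mathbb K$.

For the second term, take $u\in\mathbb U^E$ with $m(u)\le m(u_0)+1$, and put $\delta=F(u_0)-F(u)$. The first three derivatives of $h_y$ are bounded uniformly in $u$ and $y$. For $0<\varepsilon<1$ define
$$\pi_\varepsilon(x,\cdot)=\pi(x,\cdot)|_{(\varepsilon,\infty)}+\varepsilon^{-2}\Big(2c(x)+\int_{(0,\varepsilon]}z^2\pi(x,dz)\Big)\delta_\varepsilon,\qquad a_\varepsilon(x)=a(x)+\int_{(0,1]}z\,\pi_\varepsilon(x,dz).$$
Taylor's formula gives, uniformly,
$$\mathcal G_xh_y=-a_\varepsilon(x)h_y'(0)+\int\big(h_y(z)-h_y(0)\big)\pi_\varepsilon(x,dz)+O(\varepsilon).$$
Here $h_y(z)-h_y(0)\le\delta$. Both $|a_\varepsilon|$ and the total mass of $\pi_\varepsilon$ are bounded by a constant $C_\varepsilon$. For $0<s\le1$, another Taylor expansion gives
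$$-\int a_\varepsilon(x)h'_y(0)\,\nu(dy)\le\frac{F([W,r,e^{-sa_\varepsilon}\nu])-F(u)}s+C_\varepsilon s\le\frac\delta s+C_\varepsilon s.$$
Therefore $\Omega^{\rm br}F(u)\le C\varepsilon+C_\varepsilon(\delta+s)+\delta/s$. Let $u\to u_0$, then $s\to0$, then $\varepsilon\to0$. We obtain $\Omega F(u_0)\le0$.

A densely defined operator on $C_0$ of a locally compact separable space that satisfies the positive maximum principle has a càdlàg solution of its martingale problem in the one-point compactification, for every initial law [EK, Theorem 4.5.4]. This proves existence.

### Step 3. The dual flow

We use the Feynman–Kac formula in the following form. If $g,k,h$ are bounded Borel functions of time and space, and $g_t=P_tg_0+\int_0^tP_{t-s}(h_s-k_sg_s)\,ds$, then
$$g_t(x)=\mathsf E_x\Big[e^{-\int_0^tk_{t-q}(\xi_q)dq}g_0(\xi_t)+\int_0^te^{-\int_0^sk_{t-q}(\xi_q)dq}h_{t-s}(\xi_s)\,ds\Big].\tag{7}$$
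The same formula holds on $S_n$.

The first equation in (4) is locally Lipschitz on $\{f>0\}$, so it has a unique local solution. Apply (7) with $k=-C$ and $h=-\psi(v)-Cv$, which is at most $C$ by (1). This gives
$$v_t\le e^{Ct}(\|f\|+1).\tag{8}$$
Now take $k=\psi(v)/v$ and $h=0$. By (1) and (8), $k$ is bounded above on bounded time intervals, so $v$ stays bounded away from zero there. Hence $v$ is global.

The second equation is linear with bounded coefficients, and is solved by its iteration series. That series also gives the unique bounded solution for bounded Borel $\varphi$, and it respects bounded pointwise convergence. By Gronwall's inequality, $w_t$ depends continuously on $w\in C(\bar E)\times\mathcal C_n$.

Fix a time interval. Multiply $\psi$ by a smooth cutoff in $\lambda$, compactly supported in $(0,\infty)$ and equal to one near the range of $v$. This leaves the solution unchanged, and makes the nonlinearity in (4) continuously differentiable on all of $C(\bar E)\times\mathcal C_n$. For such a nonlinearity, mild solutions starting in the generator's domain are classical [P, Theorem 6.1.5].

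The map $w\mapsto F_w\in C_0(\mathbb K)$ is continuously differentiable on $\{f>0\}$. Hence, for $w\in\operatorname{Dom}A\times\operatorname{Dom}L$, the chain rule and (2) give
$$F_{w_t}\in\mathcal D,\qquad\frac d{dt}F_{w_t}=\Omega F_{w_t},\tag{9}$$
with a norm-continuous derivative.

### Step 4. Uniqueness and duality

Let $\mathcal U$ be any solution, and let $Z$ be bounded and $\mathcal F_s$-measurable. For $G\in\mathcal D$, the function $q\mapsto\mathbb E[ZG(\mathcal U_{s+q})]$ is continuous. By density, the same is true for all $G\in C_0(\mathbb K)$.

By (9) and the martingale property, the function
$$(p,q)\mapsto\mathbb E[ZF_{w_p}(\mathcal U_{s+q})]$$
has two equal, continuous partial derivatives. It therefore depends only on $p+q$, which gives
$$\mathbb E[F_w(\mathcal U_{s+t})\mid\mathcal F_s]=F_{w_t}(\mathcal U_s).$$
Since $\mathcal D$ is dense, this proves uniqueness and the Markov property.

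The resulting contraction semigroup preserves $\mathcal D$ and is strongly continuous on it. Hence it is Feller. By (9), $\mathcal D$ is a dense invariant subspace of the generator's domain, so it is a core. Formula (5) extends to continuous data by density, and to Borel $\varphi$ by the monotone class theorem. ∎

The nonnegative martingale $e^{-\mu_t(V_{T-t}1)}$ vanishes exactly at $\partial$. So the process stays at $\partial$ once it or its left limit reaches $\partial$.

If $\sup_x\int_1^\infty z\,\pi(x,dz)<\infty$, then $\psi\ge-C\lambda$, and $V_t\varepsilon\le\varepsilon e^{Ct}$. In that case $\mathbb P_u(\mathcal U_t\ne\partial)=\lim_{\varepsilon\to0}e^{-\mu(V_t\varepsilon)}=1$.

## 4. Proof of Theorem 1(a) and (b)

A solution in $\mathbb U^E_\partial$ is also a solution in $\mathbb K_\partial$, so it equals $\mathbb P_u$. It remains to decide when $\mathbb P_u$ is carried by $\mathbb D(\mathbb U^E_\partial)$.

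### 4.1 Dust

For $\rho\ge0$ let $I^\rho_n=1\{r_{ij}<\rho\text{ for all }i\ne j\}$, with $I_1^\rho=1$.

If $u\in\mathbb K$ and $m>0$, the measures $\nu_n/m^n$ are consistent and exchangeable. They define a random ultra-pseudometric on $\mathbb N$. By de Finetti's theorem, the set $\{j\ge2:r_{1j}<\rho\}$ has an asymptotic frequency $p^\rho$. Let $\sigma_u^\rho$ be $m$ times the law of $mp^\rho$, and put $\sigma^\rho_0=0$. By ultrametricity,
$$\int z^{n-1}\sigma^\rho_u(dz)=\nu_n(I_n^\rho),\qquad n\ge1.$$
Define
$$G^\rho_\lambda(u)=\int\frac{1-e^{-\lambda z}}{\lambda z}\,\sigma_u^\rho(dz)=\sum_{n\ge1}\frac{(-\lambda)^{n-1}}{n!}\nu_n(I^\rho_n),\tag{10}$$
where the integrand equals $1$ at $z=0$. This quantity lies in $[0,m]$ and is nonincreasing in both $\lambda$ and $\rho$. Put
$$\operatorname{Dust}^\rho(u)=\lim_{\lambda\to\infty}G^\rho_\lambda(u).$$

If $u\in\mathbb U^E$ and $\rho>0$, the open $\rho$-balls $B$ form a countable partition. Let $\mu_B$ and $m_B$ be their mark measures and masses. Then
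$$G^\rho_\lambda(u)=\lambda^{-1}\sum_B(1-e^{-\lambda m_B}),\qquad\operatorname{Dust}^\rho(u)=0.\tag{11}$$

Call $u\in\mathbb K$ *proper* if $\mu(\bar E\setminus E)=0$ and $\nu_2(r_{12}=\infty)=0$.

**Lemma 6.** Let $u\in\mathbb K$ be proper. Each of the following implies $u\in\mathbb U^E$.

(a) There are $u_j\in\mathbb U^E$ with $u_j\to u$ and $\lim_{\lambda\to\infty}\limsup_jG^\rho_\lambda(u_j)=0$ for all $\rho>0$.

(b) $\operatorname{Dust}^\rho(u)=0$ for all $\rho>0$.

*Proof.* We may assume $m>0$. By [GPW, Proposition 7.1] and [DGP1, Theorem 3], a sequence of marked metric probability spaces is relatively compact if:

- the laws of a sampled mark and of a sampled distance are tight; and
- for each $\rho>0$, the mass of the points whose $\rho$-ball has mass at most $\delta$ tends to zero as $\delta\to0$, uniformly along the sequence.

(a) Apply this to the normalised $u_j$. The first condition follows from weak convergence and properness. By (11), the points in $\rho$-balls of mass at most $1/\lambda$ have total mass at most $2G^\rho_\lambda(u_j)$. This tends to zero for each $j$, and hence uniformly in $j$ by the hypothesis and monotonicity in $\lambda$. So a subsequence converges in $\mathbb U^E$, and its limit must be $u$.

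(b) Take any $u_j\in\mathbb U^E$ tending to $u$. If $\nu_2(r_{12}=\rho)=0$, the series (10) shows that $G_\lambda^\rho(u_j)\to G_\lambda^\rho(u)$. This covers all but countably many $\rho$. Monotonicity in $\rho$ then gives the hypothesis of (a). ∎

**Lemma 7.** Let $u\in\mathbb U^E$. Then $\mathbb P_u$-a.s., every value $\mathcal U_t$ and every left limit $\mathcal U_{t-}$ is proper or equals $\partial$.

*Proof.* Fix $T$. Let $(n,Z)$ be $(1,\bar E\setminus E)$ or $(2,\{r_{12}=\infty\})$. In both cases $P_t1_Z=1_Z$. Choose continuous functions $\chi_j\downarrow1_Z$. For $n=2$, choose them to depend only on $r_{12}$ and to vanish on $[0,2T]$.

Solve (4) from $w=(1,\chi_j)$. By (7), for $t\le T$ the degree-$n$ component of $\varphi_t$ lies between $C^{-1}P_t\chi_j$ and $CP_t\chi_j$, with $C$ independent of $j$. For $n=2$ it vanishes on $\{r_{12}=0\}$, so no lower component is created.

Thus the càdlàg martingale $M^j_t=F_{w_{T-t}}(\mathcal U_t)$ satisfies
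$$M_t^j\ge C^{-1}e^{-Cm_t}\nu_{n,t}(Z),$$
and its left limits satisfy the corresponding bound with $\mathcal U_{t-}$. Moreover $M_0^j\le C\nu_n(P_T\chi_j)\to C\nu_n(Z)=0$. Doob's maximal inequality finishes the proof. ∎

### 4.2 Family sizes

**Lemma 8.** Let $f>0$ be continuous, let $t,\lambda>0$, and put $g=V_t(f+\lambda)-V_tf$. For $u\in\mathbb K$,
$$\mathbb E_u\big[e^{-\mu_t(f)}G^{2t}_\lambda(\mathcal U_t)\big]=e^{-\mu(V_tf)}\,\lambda^{-1}\mu(g).\tag{12}$$
For $u\in\mathbb U^E$ and $\rho>0$,
$$\mathbb E_u\big[e^{-\mu_t(f)}G^{\rho+2t}_\lambda(\mathcal U_t)\big]=e^{-\mu(V_tf)}\,\lambda^{-1}\sum_B\big(1-e^{-\mu_B(g)}\big),\tag{13}$$
where the sum is over the open $\rho$-balls of $u$.

*Proof.* Start the process from any state with mark measure $\eta$, and put
$$R_\eta(dz)=e^{\eta(V_tf)}\,\mathbb E\big[e^{-\mu_t(f)};\,m_t\in dz\big].$$
By (5), this is a probability measure depending only on $\eta$, and $\int e^{-\lambda z}R_\eta(dz)=e^{-\eta(g)}$.

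Fix $n\ge1$. Let $(\phi_{k,s})_{1\le k\le n}$ solve the second equation of (4), started from the constant $1\in C(S_n)$. These functions depend only on the marks. By (5),
$$\int z^nR_\eta(dz)=\sum_{k=1}^n\eta^{\otimes k}(\phi_{k,t}).\tag{14}$$

For a function $\phi$ of the marks,
$$P_s(I_k^{\rho'}\phi)=I_k^{\rho'-2s}P_s\phi\quad(\rho'\ge2s),\qquad\theta_J(I_k^{\rho'}\phi)=I^{\rho'}_{k-|J|+1}\theta_J\phi\quad(\rho'>0).$$
So for every $\rho\ge0$, the solution started from $I_n^{\rho+2t}$ is $(I_k^{\rho+2(t-s)}\phi_{k,s})_k$ for $s\le t$. When $\rho=0$, the second identity fails only at the endpoint $s=t$, which does not affect the integral in (4).

Let $\Sigma=e^{\mu(V_tf)}\mathbb E_u[e^{-\mu_t(f)}\sigma^{\rho+2t}_{\mathcal U_t}]$. Duality gives
$$\int z^{n-1}\Sigma(dz)=\sum_{k=1}^n\nu_k(I_k^\rho\phi_{k,t}).\tag{15}$$
The measure $\sigma_{\mathcal U_t}^{\rho+2t}$ has mass $m_t$ and is carried by $[0,m_t]$. So $\int e^{\varepsilon z}\Sigma(dz)<\infty$ for $\varepsilon<\min f$, and $\Sigma$ is determined by its moments.

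If $u\in\mathbb U^E$ and $\rho>0$, then by (14) the right side of (15) equals $\sum_B\int z^nR_{\mu_B}(dz)$. Hence $\Sigma(dz)=\sum_Bz\,R_{\mu_B}(dz)$.

If $\rho=0$, the right side of (15) equals
$$\mu(\phi_{1,t})=\lim_{\varepsilon\to0}\varepsilon^{-1}\int z^nR_{\varepsilon\mu}(dz).$$
By the method of moments, $\varepsilon^{-1}zR_{\varepsilon\mu}(dz)\to\Sigma$ weakly.

Integrating $(1-e^{-\lambda z})/(\lambda z)$ in these two cases gives (13) and (12). ∎

**Proposition 9 (exact dust formula).** For $u\in\mathbb K$ and $0\le s<t$,
$$\mathbb E_u\big[e^{-m_t}\operatorname{Dust}^{2(t-s)}(\mathcal U_t)\big]=e^{-\mu(V_t1)}\int\mu(dx)\,\mathsf E_x\exp\Big(-\int_0^s\psi'\big(\xi_q,V_{t-q}1(\xi_q)\big)dq-\int_s^t\kappa(\xi_q)\,dq\Big).\tag{16}$$

*Proof.* Put $Q_t(x)=\mathsf E_x\exp(-\int_0^t\kappa(\xi_q)\,dq)$. We first show that $V_t\lambda/\lambda\to Q_t$ pointwise as $\lambda\to\infty$.

Formula (7) with $k=\psi(v)/v\le\kappa$ gives $V_t\lambda\ge\lambda Q_t$.

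For the other direction, let $\kappa_\ell=\psi(\cdot,\ell)/\ell$ for $\ell\ge1$. Then $\kappa_\ell z-\psi(\cdot,z)\le C_\ell$ for all $z>0$. For $z\ge\ell$ this follows from convexity, and for $z\le\ell$ from (1). So (7) gives
$$V_t\lambda(x)\le\lambda\,\mathsf E_xe^{-\int_0^t\kappa_\ell(\xi_q)dq}+C_{\ell,t}.$$
Divide by $\lambda$, let $\lambda\to\infty$, and then let $\ell\to\infty$. This proves the claimed limit. The convergence is bounded, by (8).

Letting $\lambda\to\infty$ in (12) with $f=1$ now yields
$$\mathbb E_u[e^{-m_t}\operatorname{Dust}^{2t}(\mathcal U_t)]=e^{-\mu(V_t1)}\mu(Q_t).$$
By the Markov property, the left side of (16) is therefore $\mathbb E_u[e^{-\mu_s(V_{t-s}1)}\mu_s(Q_{t-s})]$. Evaluate this with (5) in degree one, where $\Lambda_v\varphi=-\psi'(v)\varphi$, and apply (7). ∎

### 4.3 Necessity of (DF)

If a solution in $\mathbb U^E_\partial$ exists, the left side of (16) vanishes by (11). The first integral in the exponent is bounded. Hence the second is almost surely infinite, which is (DF).

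### 4.4 Sufficiency of (DF)

Assume (DF). Fix $t>0$ and use (16) along a sequence $s\uparrow t$. Together with Lemmas 6(b) and 7, this shows that $\mathcal U_t\in\mathbb U^E_\partial$ almost surely. We must still exclude exceptional times.

Fix rationals $s\ge0$ and $\varepsilon>0$. Put $\beta=\sup\{|\psi'(x,V_q1(x))|:x\in\bar E,\ q\le\varepsilon\}$. For rational $t\in[s,s+\varepsilon]$ define
$$Y^\lambda_t=\exp\big(-\beta t-\mu_t(V_{s+\varepsilon-t}1)\big)\,G_\lambda^{\varepsilon+2(t-s)}(\mathcal U_t).$$

We claim that $Y^\lambda$ is a supermartingale. Take $t<t'$ in this interval. Put $f=V_{s+\varepsilon-t'}1$, and $g_q=V_q(f+\lambda)-V_qf$ for $q\le t'-t$. Then (7) applies to $g$, with $g_0=\lambda$, $h=0$ and
$$k_q=\int_0^1\psi'(V_qf+zg_q)\,dz.$$
Hence $g>0$. Convexity then gives $k_q\ge\psi'(V_qf)\ge-\beta$, so $g_q\le\lambda e^{\beta q}$.

Since $\mathcal U_t\in\mathbb U^E_\partial$ almost surely, we can apply (13) from time $t$. Using (11) and the inequality $1-e^{-Kz}\le K(1-e^{-z})$ for $K\ge1$, we get $\mathbb E[Y^\lambda_{t'}\mid\mathcal F_t]\le Y^\lambda_t$. This proves the claim.

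By (11) and dominated convergence, $\mathbb EY^\lambda_s\to0$ as $\lambda\to\infty$. The maximal inequality and monotonicity in $\lambda$ give $\sup_tY_t^\lambda\to0$ almost surely.

Cover $[0,T]$ by finitely many such intervals, and use monotonicity in the radius. Almost surely, for all rational $\varepsilon,T>0$,
$$\lim_{\lambda\to\infty}\ \sup_{t\in\mathbb Q\cap[0,T]}e^{-C_\varepsilon m_t}G^{3\varepsilon}_\lambda(\mathcal U_t)=0.\tag{17}$$

Any value or left limit of the path other than $\partial$ is a limit of states $\mathcal U_{t_j}\in\mathbb U^E$, with bounded rational $t_j$ and bounded masses. It is proper by Lemma 7. By (17) and Lemma 6(a), it belongs to $\mathbb U^E$. This proves Theorem 1(a).

### 4.5 Proof of (b)

The criterion follows from (a), using one-point initial states for necessity and the Markov property of $\xi$ for sufficiency.

Feller processes are strong Markov, and their laws depend continuously on the initial state [EK, Theorems 4.2.5 and 4.2.7]. The space $\mathbb D(\mathbb U^E_\partial)$ has the subspace topology of $\mathbb D(\mathbb K_\partial)$. So weak convergence passes to it when all the laws, including the limit, are carried by it. The statements about $\partial$ were proved at the end of Section 3. ∎

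Corollary 2(a) is the special case in which $E$ is a point.

## 5. Continuous branching

### Proof of Theorem 1(c)

Let $\pi=0$. Formula (6) then also holds for polynomials. Put
$$\partial_yF=h_y'(0),\qquad\Gamma(F,G)=\int c(x)\,\partial_yF\,\partial_yG\;\nu(dy).$$
On both $\mathcal D$ and the algebra of polynomials, (6) gives
$$\Omega(FG)=F\Omega G+G\Omega F+2\Gamma(F,G),\qquad\Omega(F^k)=kF^{k-1}\Omega F+k(k-1)F^{k-2}\Gamma(F,F).\tag{18}$$

Path continuity follows by the Bakry–Émery argument, also used in [DGP2]. Let $\mathcal U$ solve either problem, and let $Y=F(\mathcal U)$ for a test function $F$. By Itô's formula,
$$\sum_{s\le t}(\Delta Y_s)^4=\int_0^t\Big(d(Y^4)-4Y_-\,d(Y^3)+6Y_-^2\,d(Y^2)-4Y_-^3\,dY\Big).$$
By (18), the drift on the right cancels. So the left side is a nonnegative local martingale starting at zero, and it vanishes. Countably many test functions separate points, so $\mathcal U$ is continuous.

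Neither kind of solution explodes, so $\tau_M=\inf\{t:m_t\ge M\}$ tends to infinity. Replace the exponential in $F_{f,\varphi}$ by its Taylor polynomials. By (6), the resulting polynomials and their images under $\Omega$ converge to $F_{f,\varphi}$ and $\Omega F_{f,\varphi}$, uniformly on $\{m\le M\}$. Conversely, $F_{\varepsilon,\varphi}$ approximates $\langle u,\varphi\rangle$ in the same sense as $\varepsilon\to0$. Stopping at $\tau_M$ shows that the two problems have the same solutions.

Finally, $\Omega(m^n)\le C_n(1+m^n)$. Gronwall's inequality bounds $\mathbb E\,m^n_{t\wedge\tau_M}$ uniformly in $M$ and $t\le T$. So the stopped polynomial martingales are bounded in $L^2$, and the unstopped processes are martingales. ∎

### Proof of Corollary 2(b) and (c)

Here $\kappa=\infty$ on $E$, so (DF) holds. We only need to compare $C^{1,2}_b$ with $\operatorname{Dom}L$.

Consider the products $\prod_{i<j}\chi_{ij}(r_{ij})\prod_ig_i(x_i)$, where each $\chi_{ij}$ is $C^1$ and constant near infinity, and $g_i\in\operatorname{Dom}A$. They span a dense $P_t$-invariant subspace of $\operatorname{Dom}L$, hence a core. We may restrict the $g_i$ to the core $\mathbb R\oplus C_c^\infty$ of $A$. The products then lie in $C_b^{1,2}$.

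Conversely, multiplying $\varphi\in C_b^{1,2}$ by smooth cutoffs gives compactly supported functions. These lie in $\operatorname{Dom}L$ by Itô's formula. They converge to $\varphi$ boundedly and pointwise, together with their derivatives.

For either class of test functions, the total mass of a solution is continuous by the argument above. Stopping at $\tau_M$ shows that the two classes define the same problem. This proves (b).

For (c) we use an $h$-transform, as Engländer and Pinsky do for superprocesses. The substitution $\nu\mapsto h\nu$ turns (3), on test functions $h^{\otimes n}\varphi$, into our operator with
$$A=\tfrac12\Delta+\nabla\log h\cdot\nabla,\qquad\psi(x,\lambda)=-\frac{\Delta h(x)}{2h(x)}\lambda+\frac b2h(x)\lambda^2 .$$
The drift is smooth and bounded, with bounded derivatives. So this motion is conservative and Feller, with the same core [EK, §8.2]. Both coefficients of $\psi$ vanish at infinity, so (H) holds. Also $\kappa=\infty$ on $\mathbb R^d$. The proof of (b) now applies. ∎

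### Proof of Corollary 3

We use a Girsanov transform, in the spirit of Dawson's and of [DGP2]. With $H=-\nu_2(\alpha)/(4c)$ we have $\Omega^\alpha=\Omega+2\Gamma(\cdot,H)$. The added term is a derivation, so (18) holds for $\Omega^\alpha$, and all its solutions are continuous.

Under either operator, the martingale parts of two polynomials $F,G$ have bracket $2\int\Gamma(F,G)(\mathcal U_s)\,ds$. On the space of continuous paths put
$$Z_t=\exp\Big(H(\mathcal U_t)-H(\mathcal U_0)-\int_0^t\big(\Omega H+\Gamma(H,H)\big)(\mathcal U_s)\,ds\Big).$$
Both $Z$ and $1/Z$ are bounded up to time $\tau=T\wedge\tau_M$.

*Existence.* Under $\mathbb P_u$, $Z$ is an exponential local martingale. By Girsanov's theorem, $Z_\tau\mathbb P_u$ solves the $\Omega^\alpha$-problem up to $\tau$. Since $\Omega^\alpha m\le\|a\|m$,
$$\mathbb E_u[Z_\tau;\tau_M\le T]\le e^{\|a\|T}m_0/M.$$
Letting $M\to\infty$ gives $\mathbb E_uZ_T=1$. The consistent laws $Z_T\mathbb P_u$ define a solution.

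*Uniqueness.* Under any solution $\mathbb Q$, $1/Z$ is an exponential local martingale, and $Z_\tau^{-1}\mathbb Q$ solves the $\Omega$-problem up to $\tau$. Continue it after $\tau$ with $\mathbb P_{\mathcal U_\tau}$. By Theorem 1, the result is $\mathbb P_u$. Hence $\mathbb Q=Z_\tau\mathbb P_u$ on $\mathcal F_\tau$ for all $T$ and $M$, which determines $\mathbb Q$. ∎

## 6. Proof of Theorem 5

### Convergence of the dual flows

For every $k\ge0$, the function $(-1)^k\psi_N^{(k)}$ is convex in $\lambda$. Derivatives of convex functions lie between difference quotients. By induction, $\psi_N^{(k)}\to\psi^{(k)}$ uniformly on compact subsets of $\bar E\times(0,\infty)$.

The convergence $P^N_t\to P_t$ extends to each $C(S_n)$ by density of product functions.

Fix $w$ and $T$. Solve (4) for $(P^N,\psi_N)$, after multiplying $\psi_N$ by a fixed cutoff as in Step 3 of Section 3. Gronwall's inequality, applied first to $v^N$ and then to $\varphi^N$, gives
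$$\sup_{t\le T}\|w^N_t-w_t\|\to0.\tag{19}$$
In particular, the cutoff is inactive for large $N$.

### Duality for particles

For a particle configuration $\omega$, define
$$F^N_w(\omega)=\sum_{k\le n}N^{-k}\sum_{i_1,\dots,i_k\ \rm distinct}\varphi_k(\omega|_{i_1,\dots,i_k})\prod_{j\notin\{i_1,\dots,i_k\}}\big(1-f(x_j)/N\big).$$

We compute the action of the particle generator on $F_w^N$. Motion and growth of distances differentiate it in the direction $(A_Nf,L_N\varphi)$.

Suppose a particle at $x$ is replaced by $K$ children, and put $s=1-f(x)/N$. Sort the terms after this event by the set $J$ of sample positions occupied by the children.

- If $J=\emptyset$, the factor $s$ becomes $s^K$. Its mean rate of change is
$$\gamma_N(g_N(x,s)-s)=N^{-1}\psi_N(x,f(x)).$$
- If $|J|=l\ge1$, then $\varphi$ becomes $\theta_J\varphi$, and the children contribute the factor $N^{-l}K(K-1)\cdots(K-l+1)s^{K-l}$. After subtracting the old term when $l=1$, the mean rate is
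$$\gamma_NN^{-l}\big(g_N^{(l)}(x,s)-1_{l=1}\big)=N^{-1}(-1)^l\psi_N^{(l)}(x,f(x)).$$

Thus the generator applied to $F^N_w$ is the derivative of $w\mapsto F^N_w$ in the direction
$$\big(A_Nf-\psi_N(f),\ L_N\varphi+\Lambda^N_f\varphi\big).$$

For data in the generator domains, $w_t^N$ is a classical solution. By Dynkin's formula, localised by the number of particles, $F^N_{w^N_{t-q}}(\omega_q)$ is a local martingale in $q\in[0,t]$. It is bounded, so
$$\mathbb E_\omega F^N_w(\omega_t)=F^N_{w^N_t}(\omega).\tag{20}$$
For each fixed large $N$, this extends to our given $w$ by density.

### Conclusion

Let $\eta_N(\omega)\in\mathbb U^E$ be the genealogy of $\omega$, and let $m$ be its mass. Suppose $C^{-1}\le f\le C$, $\|\varphi\|\le C$ and $N\ge2C$.

At most $k^2(Nm)^{k-1}$ of the $k$-tuples of particles contain a repetition. Each product in $F^N_w$ equals $\exp(-\mu(f)+O((1+m)/N))$. Therefore
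$$|F^N_w(\omega)-F_w(\eta_N\omega)|\le C'N^{-1}(1+m)^{n+1}e^{-m/C'}=O(1/N),$$
uniformly in $\omega$. Combining this with (5), (19) and (20) gives
$$\sup_\omega\big|\mathbb E_\omega F(\eta_N\omega_t)-\mathbb E_{\eta_N\omega}F(\mathcal U_t)\big|\to0\tag{21}$$
for $F=F_w$. For processes of the first type, (21) follows directly from (5) and (19), with $\eta_N$ the identity.

The span of $\mathcal D$ and the constants is dense in $C(\mathbb K_\partial)$. So (21) holds for every $F\in C(\mathbb K_\partial)$ and every $t$. Convergence to a Feller semigroup in this sense, together with convergence of the initial states, implies convergence in law in Skorokhod space [EK, Theorem 4.2.11]. This proves the first assertion.

If the approximating laws are carried by $\mathbb D(\mathbb U^E_\partial)$, they converge in that subspace exactly when it also carries $\mathbb P_u$. By Theorem 1(a), this is equivalent to (DF). ∎

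## References

[BGKTW] A. Blancas, S. Gufler, S. Kliem, V. C. Tran, A. Wakolbinger, *Evolving genealogies for branching populations under selection and competition*, arXiv:2106.16201.

[DG] A. Depperschmidt, A. Greven, *Genealogy-valued Feller diffusion*, arXiv:1904.02044.

[DGP1] A. Depperschmidt, A. Greven, P. Pfaffelhuber, *Marked metric measure spaces*, Electron. Commun. Probab. 16 (2011), 174–188.

[DGP2] A. Depperschmidt, A. Greven, P. Pfaffelhuber, *Tree-valued Fleming–Viot dynamics with mutation and selection*, Ann. Appl. Probab. 22 (2012).

[DL] T. Duquesne, J.-F. Le Gall, *Random trees, Lévy processes and spatial branching processes*, Astérisque 281 (2002).

[DW] T. Duquesne, M. Winkel, *Mass erasure on measured $\mathbb R$-trees, applications to Lévy forests*, arXiv:2608.09856.

[EK] S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[FST] F. Foutel-Rodier, E. Schertzer, J. Tourniaire, *Convergence of spatial branching processes to $\alpha$-stable CSBPs: Genealogy of semi-pushed fronts*, arXiv:2402.05096.

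[GH] A. Greven, F. den Hollander, *Continuum space hierarchical Cannings process: II. Genealogies and ancestral web*, arXiv:2611.17017.

[Gl] P. Glöde, *Dynamics of genealogical trees for autocatalytic branching processes*, PhD thesis, Erlangen, 2012.

[GPW] A. Greven, P. Pfaffelhuber, A. Winter, *Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees)*, Probab. Theory Related Fields 145 (2009).

[GRG] A. Greven, T. Rippl, P. Glöde, *Branching processes – a general concept*, arXiv:1807.01921.

[Gu] S. Gufler, *A representation for exchangeable coalescent trees and generalized tree-valued Fleming–Viot processes*, Electron. J. Probab. 23 (2018), no. 41.

[P] A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations*, Springer, 1983.
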